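# The involution based left ideal for unequal parameters

Claude

*Autonomous unpublished manuscript*

## Introduction

**0.1.** Fix a Coxeter system $(W,S)$, with length $l$ and Bruhat order $\le$, and an automorphism $*$ of $W$ preserving $S$ with $*^2=1$. Put $\mathbf I_*=\{z\in W;\ z^*=z^{-1}\}$. Let $K$ be a field. Choose $u_s\in K\setminus\{0,1,-1\}$ for $s\in S$, with $u_s=u_t$ whenever $t$ is conjugate to $s$ or to $s^*$, and put $\delta_s=u_s-u_s^{-1}$.

We normalize the standard basis $\{T_w\}$ of the Hecke algebra $\mathfrak H$ by $T_s^2=\delta_sT_s+1$. (For $u_s=u$, our $T_w$ is the $u^{-l(w)}T_w$ of [L1].) In the left $\mathfrak H$-module $\hat{\mathfrak H}$ of formal sums $m=\sum_x m(x)T_x$ consider
$$X=\sum_{x^*=x}T_x,\qquad M=\mathfrak HX.$$
Let $\pi(x)\in\mathbf I_*$ be the largest element of the form $x_1(x_2^*)^{-1}$ with $x_1,x_2\le x$. This is the map $\pi$ of [L1]. For $z\in\mathbf I_*$ define
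$$M_z=\{m\in\operatorname{span}(T_xX;\ \pi(x)\le z);\quad m(x)=0\text{ unless }\pi(x)\ge z\}.$$

Call $J\subset S$ *split* if $W_J$ is finite and its longest element $w_J$ satisfies $w_Jsw_J=s^*$ for all $s\in J$. We then put $p(J)=\dim M_{w_J}$. A *reduced pair* for $z$ is a pair $(d,J)$ with $J$ split, $z=dw_J(d^*)^{-1}$ and $l(z)=2l(d)+l(w_J)$. Every $z\in\mathbf I_*$ has one.

**Theorem 0.2.** *(a) We have $M=\bigoplus_{z\in\mathbf I_*}M_z$, $M_1=KX$, and $T_xX\in\bigoplus_{z\le\pi(x)}M_z$.*

*(b) Let $sz>z$. If $sz\ne zs^*$, then $T_sM_z=M_{szs^*}$. If $sz=zs^*$, then $T_s-1$ maps $M_z$ injectively into $M_{sz}$, and $M_z+M_{sz}$ is stable under $T_s$.*

*(c) If $(d,J)$ is a reduced pair for $z$, then $M_z=T_dM_{w_J}$ and $\dim M_z=\prod p(J')$, the product being over the connected components $J'$ of $J$. The number $p(J')$ depends only on $W_{J'}$ and its parameters. It is $1$ if these parameters are all equal.*

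A connected split set with unequal parameters has type $B_n$, $F_4$ or $I_2(2k)$, and $*$ is trivial on it. The next theorem treats these cases for every weight function without zeros.

The box of a partition in row $i$ and column $j$ has content $j-i$. For $r\in\mathbf Q$, let $\mathcal A_r$ be the set of partitions with no box of content $-r$ in an even row. Let $\mathcal B_r$ be the set of partitions with no box of content $r$ in an odd row. We write $f^\lambda$ for the number of standard tableaux and $c^\lambda_{\alpha\kappa}$ for the Littlewood–Richardson coefficients.

**Theorem 0.3.** *Let $K=\mathbf Q(u)$, $u_s=u^{L(s)}$ with $L(s)\in\mathbf Z\setminus\{0\}$, and $*=1$. In the cases below let $a,b$ be the weights of the two classes of reflections, and put $r=b/a$.*

*(a) Let $W$ be of type $B_n$, with $b$ the weight of the sign changes. Then*
$$p(S)=\sum\binom n{|\nu|}f^\nu f^\rho,$$
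*summed over $\nu\in\mathcal A_r$, $\rho\in\mathcal B_r$ such that $|\nu|+|\rho|=n$ and all columns of $\nu$ are even. The multiplicity in $M$ of the simple module $E^{\lambda,\mu}$, which is also the rank of $X$ on it, is*
$$\sum_{\kappa}\ \sum_{\alpha\in\mathcal A_r}\ \sum_{\beta\in\mathcal B_r}c^\lambda_{\alpha\kappa}c^\mu_{\beta\kappa}.$$

*(b) If $W$ is of type $I_2(2k)$ and $a\ne b$, then $p(S)=1$ for $k$ odd and $p(S)=3$ for $k$ even.*

*(c) If $W$ is of type $F_4$ and $a\ne b$, then $p(S)=57$ for $r\in\{\pm2,\pm\frac12\}$ and $p(S)=69$ otherwise. The corresponding values of $\dim M$ are $364$ and $388$.*

**Corollary 0.4.** *For $K$ and $u_s$ as in 0.3 and arbitrary $(W,S,*)$, all the $M_z$ are lines if and only if $L(s)=L(t)$ whenever $s,t\in S$ are fixed by $*$ and $st$ has finite order divisible by $4$.*

Indeed, such a pair $\{s,t\}$ with $L(s)\neq L(t)$ is split and has $p=3$. If there is no such pair, every connected split set has equal parameters or has type $I_2(2k)$ with $k$ odd.

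**0.5.** For equal parameters over $\mathbf Q(u)$, Lusztig [L1, 0.2] identified $M$ with the module of [LV], [L2], which has a basis indexed by $\mathbf I_*$. The case of symmetric groups with $*=1$ is due to Hu and Zhang [HZ]. Hu and Sun [HS] extended the identification to any field and any single parameter $u\ne0,\pm1$.

Theorem 0.2 removes the assumption of equal parameters. Its proof uses Lusztig's theorem, and for equal parameters it gives back the identification of [HS] (see 1.4). For $r=1$, 0.3(a) gives the multiplicities found by Kottwitz [Ko]. I know of no earlier description of $M$ for unequal parameters. The numbers $p$ for the three families are computed here only over $\mathbf Q(u)$, not at other specializations.

Section 1 proves Theorem 0.2. Section 2 passes to the limit $u\to1$, using the filtration of Varchenko and Gelfand [VG]. Sections 3 and 4 prove Theorem 0.3. The operator $D$ used there is the Knizhnik–Zamolodchikov differential, and the form in 4.5 is a Shapovalov form as in [SV]. The idea that these should govern $M$ was suggested by [KV], whose results are not used.

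## 1. Proof of Theorem 0.2

**1.1.** For $h\in\mathfrak H$, $m\in\hat{\mathfrak H}$ put $(h,m)=\sum_xh(x)m(x)$. Then $(T_sh,m)=(h,T_sm)$. The linear form $(\cdot,X)$ is invariant under the antiautomorphism $T_x\mapsto T_{x^{-1}}$, so $(h,h'X)=(h',hX)$. Therefore
$$\langle hX,m\rangle=(h,m)$$
defines a nondegenerate symmetric form on $M$, for which each $T_s$ is self-adjoint. If $\langle M_z,M_{z'}\rangle\ne0$, the definition of these spaces gives $z'\le z$, and by symmetry $z\le z'$. Thus

(a) *the spaces $M_z$ are mutually orthogonal.*

Let $J=J^*$. Let $\mathfrak H_J,X_J$ be the analogues of $\mathfrak H,X$ for $W_J$, and let $Y_J$ be the set of $*$-fixed $y$ which are minimal in $W_Jy$. Then $X=X_J\sum_{y\in Y_J}T_y$. Hence:

(b) *any $m\in\mathfrak H_JX$ is supported on $W_JY_J$, and $m(wy)=m(w)$ for $w\in W_J$, $y\in Y_J$.*

Since $\pi$ preserves order, the map $hX_J\mapsto hX$ identifies $\mathfrak H_JX_J$ with $\mathfrak H_JX$ compatibly with the forms and with the spaces $M_z$, $z\in W_J$. For a product of two $*$-stable Coxeter groups, $M$ and the $M_z$ are tensor products of the corresponding spaces for the factors. In particular $p(J)$ is intrinsic to $W_J$ and is multiplicative.

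**1.2.** Let $\Phi$ be the root system, with simple roots $\alpha_s$. For $z\in\mathbf I_*$ let $\sigma_z$ be the involution $\alpha\mapsto z(\alpha^*)$. We have $sz<z$ if and only if $\sigma_z\alpha_s<0$. Such a descent $s$ is called *real* if $\sigma_z\alpha_s=-\alpha_s$, that is, $sz=zs^*$. Otherwise it is *complex*, and then $l(szs^*)=l(z)-2$.

Suppose that all descents of $z$ are real, and let $J$ be the set of descents. Then $w_J\sigma_z$ keeps all simple roots positive, so $z=w_J$ and $J$ is split. By induction on length, reduced pairs exist (compare [R]). If $(d,J)$ is one for $z$ and $sd<d$, then $s$ is a complex descent of $z$, and $(sd,J)$ is a reduced pair for $szs^*$.

We shall use two standard facts.

(a) $T_dT_x$ is a linear combination of elements $T_{x'}$ with $x'\ge dx$.

(b) If $d$ is minimal in $dW_I$ and $\alpha_s\in d\Phi_I$, then $s'=d^{-1}sd$ lies in $I$ and $T_sT_d=T_dT_{s'}$.

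**1.3.** We show:

(a) *If $(d,J)$ is a reduced pair for $z$, then $T_d$ maps $M_{w_J}$ isometrically into $M_z$.*

Let $m\in M_{w_J}$. Then $T_dm$ is a combination of elements $T_{dw}X$ with $w\in W_J$, and $\pi(dw)\le z$ for these.

By 1.1(b), $m$ is supported on elements $wy$ with $y\in Y_J$, $w\in W_J$ and $\pi(w)=w_J$. Write $w_J=w_1(w_2^*)^{-1}$ with $w_1,w_2\le w$. Since $d$ and $y^{-1}$ keep $\Phi_J^+$ positive, the map $w\mapsto dwy$ preserves order on $W_J$. Hence $x_i=dw_iy\le dwy$. As $x_1(x_2^*)^{-1}=z$, we get $\pi(dwy)\ge z$. By 1.2(a), $T_dm\in M_z$.

Now let $sd<d$ and $m,m'\in T_{sd}M_{w_J}\subset M_{szs^*}$. Then
$$\langle T_sm,T_sm'\rangle=\langle m,m'\rangle+\delta_s\langle T_sm,m'\rangle,$$
and the last term vanishes by 1.1(a). The isometry follows by induction on $l(d)$.

**1.4.** Suppose in this subsection that $u_s=u$ for all $s$. By [L1, 0.2(a),(b)], specialized to $K$, there are elements $Y_z\in\hat{\mathfrak H}$ ($z\in\mathbf I_*$) whose span is $\mathfrak H$-stable, such that $Y_1=X$ and, for $sz>z$,
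$$Y_{szs^*}=uT_sY_z\ \text{ if } sz\ne zs^*,\qquad (1+u^{-1})Y_{sz}=(T_s-1)Y_z\ \text{ if } sz=zs^*.$$
If 0.2(a),(b) hold for $W$, then by induction $0\ne Y_z\in M_z$. Since the $Y_z$ span $M$, we obtain

(a) $M_z=KY_z\neq0$.

So the last assertion of 0.2(c) follows from 0.2(a),(b).

In the rest of this section we assume the theorem for all finite $W_J$ with $J=J^*\ne S$. This is legitimate: we first treat finite groups by induction on $|S|$, and then arbitrary groups.

**1.5.** We show:

(a) *The space $N_z=T_dM_{w_J}$ is independent of the reduced pair $(d,J)$ for $z$.*

We use induction on $l(z)$. If $z$ has no complex descent, the pair is unique. Otherwise it is enough to prove
$$T_sN_{szs^*}=T_tN_{tzt^*}\tag{b}$$
for two distinct complex descents $s,t$. Put $R=\{s,t\}$ and $\sigma=\sigma_z$. The group $W_R$ is finite.

If $\sigma\Phi_R\cap\Phi_R=\emptyset$, then $z=w_Rz_0w_R^*$ with $l(z)=2l(w_R)+l(z_0)$. Both sides of (b) are then equal to $T_{w_R}N_{z_0}$.

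Otherwise one of the positive roots $-\sigma\alpha_s$, $-\sigma\alpha_t$ lies in $\Phi_R$. Say $-\sigma\alpha_s=c\alpha_s+c'\alpha_t$; here $c'>0$ since $s$ is complex. Applying $-\sigma$ and using that $\alpha_s$ is simple, we get $\sigma\alpha_t=-\alpha_s$.

Let $\ell$ be the linear form equal to $0$ on $\alpha_s,\alpha_t$ and to $1$ on the other simple roots. Put $v=\ell+\ell\circ\sigma$. Then $v\circ\sigma=v$, $v$ vanishes on $\Phi_R$, and
$$\alpha>0,\ v(\alpha)\le0\quad\Longrightarrow\quad\sigma\alpha<0.\tag{c}$$
Only finitely many roots satisfy the left side of (c). Hence there is $g\in W$ with
$$\{\alpha>0;\ g^{-1}\alpha<0\}=\{\alpha>0;\ v(\alpha)<0\}.$$
The form $v\circ g$ is dominant, its stabilizer $W_I$ is finite, and $g$ is minimal in $gW_I$.

Put $z'=g^{-1}zg^*$. Since $\sigma_{z'}$ fixes $v\circ g$, we have $I=I^*$ and $z'\in W_I$. The positive roots made negative by $\sigma$ are of three kinds: the $l(g)$ roots with $v<0$, their images under $-\sigma$, and $l(z')$ roots in $g\Phi_I^+$. Thus $l(z)=2l(g)+l(z')$.

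If $g\ne1$, then 1.2(b) and the induction hypothesis show that both sides of (b) equal $T_gN_{z'}$.

If $g=1$, then $z=w_I$ by (c). By the tensor product property we may replace $I$ by the union of the components containing $s$ and $s^*$. There are two cases.

*Case 1: $I$ is connected.* It is not split, since $s$ is complex. By the classification of finite Coxeter groups, the reflections in $I$ form one class under conjugation and $*$. So the parameters on $I$ are equal. Every split $J\subset I$ is proper, and 1.4 gives $T_dM_{w_J}=KY_z$ for every reduced pair.

*Case 2: $I=I'\sqcup I'^*$.* The only split subset of $I$ is empty. For $s'\in I'$ we have $(T_{s'}-T_{s'^*})(1+T_{s'}T_{s'^*})=0$, hence $T_{s'}X=T_{s'^*}X$. In a reduced pair $(d,\emptyset)$ for $w_I$ write $d=xy^*$ with $x,y\in W_{I'}$. Then $xy^{-1}=w_{I'}$ with lengths adding, so $T_dX=T_xT_{y^{-1}}X=T_{w_{I'}}X$.

This proves (a).

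**1.6.** Call $z$ *exceptional* if $S$ is split and $z=w_S$. For $z$ not exceptional, the form on $N_z$ is nondegenerate, by 1.3(a) and our assumption on proper subsets.

Let $sz>z$. If $sz\ne zs^*$, then $T_sN_z=N_{szs^*}$ by definition, and $N_z+N_{szs^*}$ is stable under $T_s$.

Suppose that $sz=zs^*$ is not exceptional, and take a reduced pair $(d,J)$ for $sz$. The root $d^{-1}\alpha_s$ is negated by $\sigma_{w_J}$, so it lies in $\Phi_J$. With $s'$ as in 1.2(b) we have $N_z=T_dN_{s'w_J}$. The theorem for $W_J$ now shows that $T_s-1$ maps $N_z$ injectively into $N_{sz}$, and that $N_z+N_{sz}$ is stable under $T_s$.

Let $s\circ z$ denote $z$ if $sz<z$, and otherwise $sz$ or $szs^*$ according as $sz=zs^*$ or not. The map $z\mapsto s\circ z$ preserves order, and $\pi(sx)=s\circ\pi(x)$ for $sx>x$. Induction on $l(x)$ therefore gives
$$T_xX\in\sum_{z\le\pi(x)}N_z\quad\text{if $\pi(x)$ is not exceptional.}$$

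If $S$ is not split, it follows that $M=\sum N_z$. If $S$ is split, it follows that $\sum_{z\ne w_S}N_z$ is the span of the $T_xX$ with $\pi(x)\ne w_S$. This subspace is nondegenerate, and its orthogonal complement is $M_{w_S}=N_{w_S}$ by definition.

In both cases $M$ is the orthogonal direct sum of the nondegenerate spaces $N_z\subset M_z$. By 1.1(a), $N_z=M_z$. We have proved the theorem except for (b) when $sz=w_S$ is exceptional.

**1.7.** Let $S$ be split and $z=sw_S$. The sum of the $M_y$ with $y\ne z,w_S$ is stable under $T_s$ by 1.6. Hence so is its orthogonal complement $M_z+M_{w_S}$.

Take a reduced pair $(d,J)$ for $z$ and put $\tau=d^{-1}sd$. From $d^{-1}w_Sd^*=w_S$ we get $\tau=w_Sw_J$. So $\tau$ has length $2l(d)+1$, centralizes $W_J$ and lies in $Y_J$. For $m=hX$ and $m'$ in $M_{w_J}$, with $h\in\mathfrak H_J$, we obtain from 1.1(b)
$$\langle T_sT_dm,T_dm'\rangle=\langle T_\tau m,m'\rangle=(hT_\tau,m')=\langle m,m'\rangle.$$
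By 1.3(a), $(T_s-1)M_z$ is orthogonal to $M_z$, so it lies in $M_{w_S}$. Finally, for $m,m'\in M_z$ the quadratic relation gives
$$\langle(T_s-1)m,(T_s-1)m'\rangle=\delta_s\langle m,m'\rangle.$$
So $T_s-1$ is injective on $M_z$. Theorem 0.2 is proved.

## 2. The limit $u\to1$

**2.1.** From now on $W$ is finite, $*=1$ and $u_s=u^{L(s)}$ as in 0.3. We extend scalars to $K=\mathbf R((\hbar))$ by $u=e^\hbar$, and write $L(\beta)$ for the weight of the reflection $s_\beta$.

Let $\mathcal F$ be the $W$-module of real functions on the set of chambers. Let $[\beta]\in\mathcal F$ be the sign of the root $\beta$. Identify $T_w$ with the characteristic function of $w\mathcal C$, where $\mathcal C$ is the fundamental chamber. Then $\mathfrak H=K\otimes\mathcal F$, and left multiplication by $T_s$ is the operator
$$s+\tfrac12\delta_s(1-[\alpha_s]).\tag{a}$$
Let $U\subset\mathcal F$ consist of the values at $\hbar=0$ of the elements of $M\cap\mathcal F[[\hbar]]$. It is a $W$-module. By Tits' deformation argument, its multiplicities are those of $M$.

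For a parabolic subsystem $\Psi\subset\Phi$, let $\mathcal F_\Psi$ consist of the functions depending only on the $[\beta]$ with $\beta\in\Psi$. Let $U_\Psi\subset\mathcal F_\Psi$ be the analogue of $U$ for $W_\Psi$. If $\Psi$ is the set of roots vanishing at a point $v$, then $f\in\mathcal F$ has a germ $f|_v\in\mathcal F_\Psi$, obtained by restriction to the chambers around $v$. We have

(b) $U_\Psi\subset U$, and $f|_v\in U_\Psi$ for all $f\in U$.

The first assertion follows from 1.1(b), the second from $M\subset\mathfrak HX_J$.

**2.2.** Let $\mathcal F_\Psi^<$ be the sum of the $\mathcal F_{\Psi'}$ with $\Psi'\subsetneq\Psi$. Let $P_\Psi$ be the image of $U_\Psi$ in $\bar{\mathcal F}_\Psi=\mathcal F_\Psi/\mathcal F^<_\Psi$. We omit the index when $\Psi=\Phi$. We show:

(a) *$U\cong\bigoplus_\Psi P_\Psi$ as $W$-modules, and $U\cap\mathcal F^<=\sum_{\Psi\ne\Phi}U_\Psi$.*

Let $\mathcal F^k$ be the sum of the $\mathcal F_\Psi$ with $\Psi$ of rank $\le k$. For $\Psi$ of rank $k$, the germ at a point $v$ as above gives a map $\mathcal F^k\to\bar{\mathcal F}_\Psi$. It is the natural projection on $\mathcal F_\Psi$, and it kills every other $\mathcal F_{\Psi'}$ of rank $\le k$. Hence $\mathcal F^k/\mathcal F^{k-1}=\bigoplus\bar{\mathcal F}_\Psi$, summed over $\Psi$ of rank $k$.

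By 2.1(b), the image of $U\cap\mathcal F^k$ in this quotient is $\bigoplus P_\Psi$. This proves (a). The second assertion of (a) holds for any family of subspaces satisfying 2.1(b), by the same proof.

The map $z\mapsto\{\beta;\ z\beta=-\beta\}$ is a bijection from $\mathbf I_*$ onto the set of $\Psi$ with $-1\in W_\Psi$. Comparing (a) with Theorem 0.2, we get by induction on the rank:

(b) *$\dim P=p(S)$ if $-1\in W$, and $P=0$ otherwise.*

**2.3.** Suppose that the roots vanishing at $v$ form a subsystem $\Psi$ of corank one. For $f\in\mathcal F_\Psi$ put
$$D_vf=\sum_{\beta(v)>0}L(\beta)\,[\beta]\cdot s_\beta f.$$
Clearly $D_v\mathcal F_\Psi^<\subset\mathcal F^<$. We show:

(a) *$D_vU_\Psi\subset U$. Hence $D_v$ induces a map $P_\Psi\to P$.*

We may take $v$ dominant, so that $\Psi=\Phi_J$. Let $f$ be the value at $\hbar=0$ of $m\in\mathfrak H_JX$. Put $d=w_Jw_S$. Then $d^{-1}Jd=J'\subset S$, and by transport of structure the translate $d^{-1}m$ lies in $\mathfrak H_{J'}X$. So $T_d(d^{-1}m)-m\in M$.

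The positive roots made negative by $d^{-1}$ are those with $\beta(v)>0$. Expanding $T_d$ along a reduced word by 2.1(a), we find
$$T_d(d^{-1}m)-m\equiv\hbar\sum_{\beta(v)>0}L(\beta)(1-[\beta])\,s_\beta f\pmod{\hbar^2}.$$
The last sum therefore lies in $U$. Since each $s_\beta f$ lies in $U$, (a) follows.

## 3. Type $B_n$

**3.1.** The roots are $\pm e_i$, of weight $b$, and $\pm e_i\pm e_j$, of weight $a$. Let $E^\lambda$ be the simple module of the symmetric group $\mathfrak S_n$ attached to $\lambda$. Its extensions to $W$ on which all sign changes act by $1$, respectively $-1$, are $E^{\lambda,\emptyset}$ and $E^{\emptyset,\lambda}$. The module $E^{\lambda,\mu}$ is induced from $E^{\lambda,\emptyset}\boxtimes E^{\emptyset,\mu}$. The corresponding Hecke modules have the same names.

By 2.2, the space $U$ for $\mathfrak S_n$ has as a basis the products $\prod[e_i-e_j]$ over the partial matchings of $\{1,\dots,n\}$. The products with $k$ factors span a module with character $h_{n-2k}\cdot h_k[e_2]$. By Littlewood's identity and Pieri's rule [Ma, I.5], this is the sum of the $E^\lambda$ such that $\lambda$ has $n-2k$ odd columns, that is, $k$ boxes in even rows. In particular $X'=\sum_{w\in\mathfrak S_n}T_w$ has rank one on each $E^\lambda$.

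**3.2.** Put $q=u^a$. Let the generator $T_{s_0}$ belonging to the sign change act on $E^\lambda$ by an indeterminate scalar $y$. The braid relations hold, so $X$ gives an operator $X(y)$. We show:
$$X(y)=g_\lambda(y)X',\qquad g_\lambda(y)=\prod_{(i,j)\in\lambda}\bigl(1+(-1)^{i-1}q^{j-i}y\bigr).\tag{a}$$

The element $X'$ is both a left and a right factor of $X$, and it has rank one. So $X(y)=g_\lambda(y)X'$ for a polynomial $g_\lambda$ with constant term $1$. The terms of top degree $n$ in $X(y)$ add up to $y^nT_{w'}X'$, where $w'$ is the longest element of $\mathfrak S_n$. So the leading coefficient $\gamma_\lambda$ of $g_\lambda$ is the eigenvalue of $T_{w'}$ on the image of $X'$.

The central element $T_{w'}^2$ acts by $q^{2c(\lambda)}$, where $c(\lambda)$ is the sum of the contents. Thus $\gamma_\lambda=\pm q^{c(\lambda)}$. Since $T_{w'}X'=X'T_{w'}$, right multiplication by $T_{w'}$ acts as $\gamma_\lambda$ on the constituent $E^\lambda$ of the left ideal generated by $X'$. At $\hbar=0$ this operator is $f(x)\mapsto f(-x)$. By 3.1 the sign is therefore $(-1)^k$, where $k$ is the number of boxes of $\lambda$ in even rows.

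Choose a summand $E^\mu$ of the restriction of $E^\lambda$ to $\mathfrak S_{n-1}$ on which the image of $X'$ has nonzero projection. The element $X$ for $B_{n-1}$ is a left factor of $X$. Projecting to $E^\mu$, we see that $g_\mu$ divides $g_\lambda$. The quotient is $1+(\gamma_\lambda/\gamma_\mu)y$, and (a) follows by induction.

Taking $y=u^b$ and $y=-u^{-b}$ we obtain:

(b) *$E^{\lambda,\emptyset}$ occurs in $U$ if and only if $\lambda\in\mathcal A_r$, and $E^{\emptyset,\lambda}$ occurs in $U$ if and only if $\lambda\in\mathcal B_r$.*

**3.3.** Define functions on chambers by
$$\epsilon_i=\operatorname{sign}x_i,\qquad\theta_{ij}=\operatorname{sign}(|x_i|-|x_j|),\qquad\eta_{ij}=\epsilon_i\epsilon_j\theta_{ij}.$$
They satisfy
$$[e_i-e_j]+[e_i+e_j]=\epsilon_i(1+\theta_{ij}),\qquad[e_i-e_j]-[e_i+e_j]=-\epsilon_j(1+\theta_{ji}).\tag{a}$$
A *monomial* is a product $\prod_{i\in I}\epsilon_i\prod\theta_{ij}$, where $I$ is any set of indices and the second product is over a partial matching. Apply 3.1 and 2.1(b) in each orthant. We see that the monomials are linearly independent and that their span $\mathcal U$ contains $U$.

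Call a monomial *full* if it is a product of factors $\epsilon_i$, $\theta_{ij}$, $\eta_{ij}$ in which every index appears exactly once. By (a), the other monomials lie in $\mathcal F^<$.

For $\Psi$ a product of $B_k$ and factors of type $A$, let $\mathcal U_\Psi$ be the product of the space $\mathcal U$ for $B_k$ and the spaces $U$ for the other factors. This family satisfies 2.1(b). By (a), $\mathcal U_\Psi$ lies in the span of the non-full monomials if $\Psi\ne\Phi$. Hence 2.2(a) shows that the full monomials are linearly independent modulo $\mathcal F^<$. So $P$ is a submodule of their span $\mathcal P$.

The calculation of characters in 3.1 gives
$$\mathcal P=\bigoplus E^{\nu,\rho},\qquad|\nu|+|\rho|=n,\quad\text{all columns of $\nu$ even}.$$
The summand $E^{\nu,\rho}$ is generated by any nonzero product $f_+f_-$ of the following kind. The indices are divided into two sets $I_+,I_-$. The factor $f_+$ is a polynomial of type $\nu$ in the $\theta_{ij}$ with indices in $I_+$. The factor $f_-$ is a polynomial of type $\rho$ in the $\epsilon_i,\eta_{ij}$ with indices in $I_-$. The degree of $f_-$ in the variables $\epsilon_i$ is the number of odd columns of $\rho$.

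**Proposition 3.4.** *The summand $E^{\nu,\rho}$ of $\mathcal P$ lies in $P$ if and only if $\nu\in\mathcal A_r$ and $\rho\in\mathcal B_r$.*

Suppose that it lies in $P$. Lift $f_+f_-$ to an element $F\in U$ of type $E^{\nu,\emptyset}\boxtimes E^{\emptyset,\rho}$ under the product of the signed permutation groups of $I_+$ and $I_-$. Every monomial in $F$ has $I=I_-$. So each non-full one has fewer than $|I_+|/2$ factors $\theta_{ij}$ with both indices in $I_+$.

It follows that $F$ does not vanish identically on the region where $|x_i|>|x_j|$ for all $i\in I_+$, $j\in I_-$. Fixing the coordinates in $I_+$ suitably, we obtain a nonzero germ of type $E^{\emptyset,\rho}$. By 2.1(b) and 3.2(b), $\rho\in\mathcal B_r$. The region with the opposite inequalities gives $\nu\in\mathcal A_r$ in the same way.

For the converse we use induction on $|\rho|$. If $\rho=\emptyset$, then $E^{\nu,\emptyset}$ occurs in $U$ by 3.2(b). It occurs only once in $\mathcal U$, namely in $\mathcal P$, so it lies in $P$.

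For the induction step we compute $D_{e_i}$ on a full monomial in the indices other than $i$. The roots $\pm e_k+e_i$ affect only the factor containing $k$. By 3.3(a), their total effect on each kind of factor, apart from the weight $a$, is
$$\theta_{kl}\mapsto\epsilon_i(\theta_{il}-\theta_{ik}),\qquad\epsilon_k\mapsto\eta_{ik}-\epsilon_i\epsilon_k,\qquad\eta_{kl}\mapsto-\epsilon_k\eta_{il}-\epsilon_l\eta_{ki}.$$
The first of these produces only non-full monomials. Thus, modulo $\mathcal F^<$,
$$D_{e_i}(f_+f_-)=f_+\Bigl(\bigl(b-a\sum_{k\in I_-}(ik)\bigr)(\epsilon_if_-)+a\sum_{k\in I_-}\eta_{ik}\frac{\partial f_-}{\partial\epsilon_k}\Bigr),\tag{a}$$
where $(ik)$ is a transposition. The first term raises the degree in the $\epsilon$'s by one, and the second lowers it by one.

Suppose that $\rho$ has an odd column. Then the polynomials of type $\rho$ have positive degree in the $\epsilon$'s. So for some $f_-$, whose type is $\rho$ with one box removed, $\epsilon_if_-$ has a nonzero component of type $\rho$. By degree, this box is in an odd row. The Jucys–Murphy element $\sum(ik)$ acts on that component by the content $c$ of the box. Since $\rho\in\mathcal B_r$, we have $b-ac\ne0$. The second term of (a) has no component of type $\rho$.

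Suppose that $\rho$ has no odd column. Every full monomial in the $\eta$'s alone is obtained by applying some $\sum_k\eta_{ik}\partial/\partial\epsilon_k$ to a monomial of degree one in the $\epsilon$'s. So for some $f_-$, whose type is $\rho$ with one box removed, the second term of (a) has a nonzero component of type $\rho$. The first term has none.

In both cases the type of $f_-$ lies in $\mathcal B_r$. The induction hypothesis and 2.3(a) give $E^{\nu,\rho}\subset P$. The proposition is proved.

**3.5.** The formula for $p(S)$ in 0.3(a) follows from 3.4 and 2.2(b).

The subsystems $\Psi$ with $-1\in W_\Psi$ have type $B_k\times A_1^j$. The two functions $[e_1\pm e_2]$ span the module $E^{1,1}$ of $B_2$. Encode $E^{\lambda,\mu}$ by $s_\lambda(\mathbf x)s_\mu(\mathbf y)$ and sum over $n$. By 2.2(a) and Cauchy's identity, the character of $U$ is
$$\sum_mh_m(\mathbf x)\cdot\sum_\kappa s_\kappa(\mathbf x)s_\kappa(\mathbf y)\cdot\sum_{\nu,\rho}s_\nu(\mathbf x)s_\rho(\mathbf y),$$
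with $\nu,\rho$ as in 3.4. The three factors come from the unused coordinates, from $A_1^j$ and from $B_k$.

A partition $\alpha$ is obtained by adding a horizontal strip to exactly one partition with even columns, namely $\nu=(\alpha_2,\alpha_2,\alpha_4,\alpha_4,\dots)$. This $\nu$ has the same even rows as $\alpha$. Hence $\sum_mh_m\sum_\nu s_\nu=\sum_{\alpha\in\mathcal A_r}s_\alpha$. This proves 0.3(a).

## 4. Types $I_2(2k)$ and $F_4$

**4.1.** For $I_2(2k)$, with $S=\{s,t\}$ and $a\ne b$, we have
$$X=(1+T_t)\sum_{i=0}^{k-1}(T_sT_t)^i\,(1+T_s).$$
The outer factors are invertible. On the four one-dimensional modules $T_sT_t$ acts by $u^{\pm(a+b)}$ and $-u^{\pm(a-b)}$, so $X\neq0$ on each of them.

On the two-dimensional simple modules, $T_sT_t$ has eigenvalues $\exp(\pm\pi\sqrt{-1}\,j/k)$ for $1\le j<k$; see [GP, 8.3]. There $X$ is invertible for $j$ odd and zero for $j$ even. Thus $\dim M=4+4\lfloor k/2\rfloor$. The $2k+1$ spaces $M_z$ with $z\ne w_S$ are lines, and 0.3(b) follows.

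**4.2.** Let $\mathfrak A=\bigoplus_\Psi\mathfrak A_\Psi$ be the Orlik–Solomon algebra of $\Phi$, with generators $\omega_\beta=\omega_{-\beta}$. Its derivation $\partial$, given by $\partial\omega_\beta=1$, is injective on $\mathfrak A_\Psi$ for $\Psi\ne\emptyset$; see [OT, Ch. 3].

We use the following theorem of [VG]. After orienting the span of $\Psi$, there is an isomorphism $\bar{\mathcal F}_\Psi\to\mathfrak A_\Psi$ which sends $[\beta_1]\cdots[\beta_k]$ to $\omega_{\beta_1}\cdots\omega_{\beta_k}$ for every positively oriented basis of roots in $\Psi$. It twists the action of the normalizer of $\Psi$ by the determinant on the span of $\Psi$.

Let $Q_\Psi$ be the image of $P_\Psi$, and let $Q^k$ be the sum of the $Q_\Psi$ of rank $k$. On $\mathfrak A$ define
$$Dx=\sum_{\beta>0}L(\beta)\,\omega_\beta\cdot s_\beta x,\qquad\zeta=\sum_{\beta>0}L(\beta)s_\beta.$$
The operators $\partial,D$ commute with $W$, and
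$$\partial D+D\partial=\zeta.\tag{a}$$

Consider $\Psi'\subset\Psi$ of corank one, cut out by $v$, and orient them compatibly with $v$. The components of $\partial$ and $D$ between $\mathfrak A_\Psi$ and $\mathfrak A_{\Psi'}$ then correspond to
$$\partial_vf=\tfrac12(f|_v-f|_{-v})\qquad\text{and}\qquad D_v.$$
This is immediate on products of signs. By 2.1(b) and 2.3(a), $Q=\bigoplus Q^k$ is stable under $\partial$ and $D$. By (a):

(b) *$(Q,\partial)$ is exact on every isotypic component on which $\zeta\neq0$.*

**4.3.** Let $W$ be of type $F_4$. The long roots $\pm e_i\pm e_j$ have weight $a$, and the short roots have weight $b\ne a$. By Section 3, the modules $Q^k$ for $k\le3$ are as follows.

- $Q^0$ is trivial. $Q^1$ is the permutation module on the $24$ reflections.
- $Q^2$ has two parts. One is the permutation module on the $72$ subsystems $A_1\times\tilde A_1$, with stabilizer $N=\langle s_{e_1-e_2},s_{e_1+e_2},s_{e_3},s_{e_4}\rangle$. The other is induced from $W(B_2)\times W(B_2)$, of index $18$. Here the first factor acts by the sum of its three linear characters other than the sign, and the second acts trivially.
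- $Q^3$ has two parts. One is induced from $W(B_3)\times\langle s_{e_4}\rangle$, of index $12$, acting on $E^{1,2}+E^{3,\emptyset}+E^{21,\emptyset}+E^{111,\emptyset}$ with $s_{e_4}$ trivial. The term $E^{111,\emptyset}$ is omitted if $r=2$, and $E^{3,\emptyset}$ is omitted if $r=-2$. The other part is the analogue for $C_3$, with $r$ replaced by $1/r$.

The dimensions are $1,24,126,168$, except that $168$ becomes $156$ if $r\in\{\pm2,\pm\frac12\}$.

The element $-1$ acts trivially on $Q$. The simple modules of $W/\{\pm1\}$ consist of four of each of the dimensions $1,2,9$, together with
$$E_4=F_l\otimes F_s,\quad E_6=\Lambda^2V,\quad E_6'=\Lambda^2V\otimes\chi_s,\quad E_{12}=\Lambda^2V\otimes F_s.$$
Here $V$ is the reflection representation, and $\chi_l,\chi_s$ are the linear characters equal to $-1$ exactly on the long, respectively short, reflections. The two-dimensional modules $F_l,F_s$ come from the quotients $\mathfrak S_3$ of $W$ in which the short, respectively long, reflections become trivial.

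By the character table [GP], $\zeta$ is zero on these four modules. In dimension $1$ it acts by $\pm12a\pm12b$, in dimension $2$ by $\pm12a$ or $\pm12b$, and in dimension $9$ by $\pm4a\pm4b$. So it has further zeros only for $a=-b$. These are the trivial module, the module $E_9=S^2V-1$, and their twists by the sign.

The following table gives the multiplicities of these modules in the $Q^k$. The last two rows are for $a=-b$.

| $E$ | part fixed by $s_{e_4}$, as a $W(B_3)$-module | $Q^0$ | $Q^1$ | $Q^2$ | $Q^3$ |
|---|---|---|---|---|---|
| $E_4$ | $E^{21,\emptyset}$ | 0 | 0 | 1+1 | 1+1 |
| $E_6$ | $E^{1,11}$ | 0 | 0 | 0+0 | 0+0 |
| $E_6'$ | $E^{1,2}$ | 0 | 0 | 1+0 | 1+1 |
| $E_{12}$ | $E^{1,11}+E^{1,2}$ | 0 | 0 | 1+0 | 1+1 |
| $1$ | $E^{3,\emptyset}$ | 1 | 2 | 1+1 | 1+1 |
| $E_9$ | $E^{3,\emptyset}+E^{21,\emptyset}+E^{1,2}$ | 0 | 2 | 3+3 | 3+3 |

The entries follow by Frobenius reciprocity. For $Q^2$, note that $F_l,F_s$ restrict to $1+\chi_l$, $1+\chi_s$ on both $N$ and $W(B_2)^2$. The multiplicity of $E_4$ in the second part of $Q^2$ comes from the trivial character. For $C_3$, use the diagram automorphism, which fixes each listed module. The sign twists of $1$ and $E_9$ have fixed parts $0$ and $E^{1,11}$, so they do not occur in $Q^3$.

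Since $\partial$ embeds $Q^4$ in $Q^3$, neither $E_6$ nor these two sign twists occur in $Q^4$.

**4.4.** We show:

(a) *Each of $E_4,E_6',E_{12}$ occurs exactly once in $Q^4$.*

First work inside $\Psi=B_3$. On $Q_\Psi$ the operator $D\partial$ for $\Psi$ equals the element $\zeta$ for $\Psi$. Let $\Omega_0$ be the part of $D\partial$ which passes through the subsystems $A_1\times\tilde A_1$. Let $\Omega_1$ be the part which passes through the trivial character of the subsystems $B_2$; this character corresponds to the function $\eta$. The whole part passing through the subsystems $B_2$ is $\sum_iD_{e_i}\partial_{e_i}$. It can be computed from 3.4(a) and
$$\partial_{e_i}=\frac{\partial}{\partial\epsilon_i}+\sum_k\epsilon_k\frac{\partial}{\partial\eta_{ik}}.$$

The type $E^{1,2}$ in $Q_\Psi$ corresponds to $f=\theta_{12}\epsilon_3$. Here $\zeta=2a-b$ and $\sum D_{e_i}\partial_{e_i}f=bf$. So $\Omega_0=2(a-b)$.

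The type $E^{21,\emptyset}$ corresponds to $f=\epsilon_1\eta_{23}+\epsilon_2\eta_{13}$. Here $\zeta=3b$. The two contributions to $\sum D_{e_i}\partial_{e_i}f$ are
$$D_{e_1}\eta_{23}+D_{e_2}\eta_{13}=(b-a)f,$$
$$D_{e_1}(\epsilon_2\epsilon_3)+D_{e_2}(\epsilon_1\epsilon_3)-2D_{e_3}(\epsilon_1\epsilon_2)=3af.$$
So $\Omega_1=b-a$ and $\Omega_0=2(b-a)$.

Return to $F_4$, and let $E$ be one of the modules in (a). Take an $E$-isotypic vector $x$ in the part of $Q^3$ induced from $B_3$, with nonzero component $x_\Psi$ at $\Psi=\Phi\cap e_4^\perp$. A subsystem $A_1\times\tilde A_1$ lies in only one subsystem $B_3$. For $E=E_6'$ or $E_{12}$, the table shows that $\partial x$ has no components of type $B_2$. Hence
$$(D\partial x)_\Psi=\Omega_0x_\Psi=2(a-b)x_\Psi.$$

For $E=E_4$, the components of $\partial x$ of type $B_2$ belong to the trivial character. The subsystem $B_2$ spanned by $e_1,e_2$ lies in two subsystems $B_3$. They are interchanged by $s_{e_1-e_2}s_{e_3-e_4}$, which acts trivially on $E_4$ and on the line of that character. So the two subsystems contribute equally, and the same holds for each $B_2\subset\Psi$. Hence
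$$(D\partial x)_\Psi=(\Omega_0+2\Omega_1)x_\Psi=4(b-a)x_\Psi.$$

In all cases $\partial Dx=-D\partial x\ne0$. Thus $Dx\ne0$, so $E$ occurs in $Q^4$. Also $\partial x\ne0$, so $E$ has multiplicity at most one in the kernel of $\partial$ on $Q^3$. This proves (a).

**4.5.** Suppose that $a=-b$, and let $E$ be $1$ or $E_9$. The spaces $Q^k$ with $k\le3$ are the same as for $r=3$. So by 4.2(b) the $E$-part of $(Q,\partial)$ is exact in degrees $\le2$. We show:

(a) *It is exact in degree $3$ as well.*

We count dimensions in multiplicity spaces. Let $d_k$ be the rank of $\partial$ on the $E$-part of $Q^k$. By the table, $(d_1,d_2,d_3)$ is $(1,1,1)$ or $(0,2,4)$. The kernel in degree $3$ has dimension $1$ or $2$ respectively, which in both cases equals $d_3-d_2+d_1$.

For $\Psi\ne\emptyset$ of rank $\le3$, the space $Q_\Psi$ is spanned by images under the operator $D$ for $\Psi$. This is clear for $A_1$ and $A_1\times\tilde A_1$. For $B_2$ and $B_3$ it follows from the proof of 3.4 when $\rho\ne\emptyset$. The remaining summand of $Q_\Psi$ occurs for $B_2$, and on it $\zeta=2(a-b)\ne0$, so 4.2(a) applies.

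Start with $\langle1,1\rangle=1$ on $Q^0$. Define $W$-invariant forms on $Q^k$ for $k\le3$ inductively, by making the $Q_\Psi$ orthogonal and setting
$$\langle Dx,y\rangle=\langle x,\partial y\rangle.$$
These forms are well defined and symmetric. Indeed, computing inside $\Psi$, the expression
$$\langle x,\partial Dx'\rangle=\langle x,\zeta x'\rangle-\langle\partial x,\partial x'\rangle$$
is symmetric in $x,x'$. They are nondegenerate because $\partial$ is injective on $Q_\Psi$.

Now restrict to $E$-parts, on which $D\partial=-\partial D$. The rank of $D\partial$ on $Q^3$ is the rank of the form on $\partial Q^3$, which is the kernel of $\partial$ in $Q^2$. The radical of this form is the intersection of that kernel with $DQ^1$. We have $\dim DQ^1=d_2$, and $\partial D=-D\partial$ has rank $d_1$ on $Q^1$. So the radical has dimension $d_2-d_1$.

Thus $\partial D$ has rank $d_3-d_2+d_1$ on $Q^3$. Its image lies in $\partial Q^4$, and (a) follows.

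**4.6.** Combining 4.2(b) with 4.3–4.5, we obtain in the Grothendieck group of $W$
$$Q^4=Q^3-Q^2+Q^1-Q^0+E_4.$$
(For the two sign twists at $a=-b$, both sides have multiplicity zero, by comparison with $r=3$.) By 2.2(b),
$$p(S)=168-126+24-1+4=69,$$
except for $r\in\{\pm2,\pm\frac12\}$, where $168$ is replaced by $156$ and $p(S)=57$. Adding the dimensions of the $Q^k$ gives $\dim M=388$ and $364$ respectively. Together with 2.2(a), the formula for $Q^4$ also determines the multiplicity of every simple module in $M$. Theorem 0.3 is proved.
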